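\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\opp}{\operatorname{opp}}
\newcommand{\best}{\operatorname{best}}
\newcommand{\sm}{\setminus}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ois}{\textsc{Optimal Induced Subgraph for $\cP$ and $t$}}
\newcommand{\boxedtext}[1]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Large induced subgraphs via triangulations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the following meta-theorem of Fomin, Todinca and Villanger. Fix an integer $t\ge 0$ and a formula $\varphi$ of Counting Monadic Second Order Logic (CMSO). Given an $n$-vertex graph $G$ and the set $\Pi_G$ of its potential maximal cliques, one can find in time $|\Pi_G|\cdot n^{t+\cO(1)}$ sets $X\subseteq F\subseteq V(G)$, with $|X|$ maximum, such that $G[F]$ has treewidth at most $t$ and $(G[F],X)\models\varphi$. The proof consists of two elementary lemmas on minimal triangulations and a dynamic program with a single table. It uses neither minimal separators, nor clique trees, nor the characterization of potential maximal cliques. It covers all regular properties, as well as the weighted and annotated versions of the problem. The running time is $\cO(|\Pi_G|\cdot n^{t+3})$, compared with the original $\cO(|\Pi_G|\cdot n^{t+4})$.
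\end{abstract}

\section{Introduction}

We reprove, by an elementary argument, the meta-theorem of Fomin, Todinca and Villanger~\cite{FTV} on large induced subgraphs of small treewidth. For a fixed integer $t\geq 0$ and a fixed CMSO formula $\varphi$, the theorem concerns the problem
\begin{equation}\label{eq:problem}
\max\bigl\{\,|X| \;:\; X\subseteq F\subseteq V,\quad \tw(G[F])\le t,\quad (G[F],X)\models\varphi\,\bigr\}
\end{equation}
on an $n$-vertex graph $G=(V,E)$. It states that \eqref{eq:problem} can be solved in time $\cO(|\Pi_G|\cdot n^{t+4})$ once the set $\Pi_G$ of potential maximal cliques is known.

\medskip\noindent\textbf{Graph classes and exact algorithms.}
\textsc{Maximum Independent Set}, \textsc{Maximum Induced Forest} and \textsc{Maximum Induced Matching} are all instances of \eqref{eq:problem}. The theorem makes such problems polynomial on weakly chordal, circular-arc and polygon-circle graphs, and it solves them in time $\cO(1.7347^n)$ on arbitrary graphs. For the second consequence it matters that the dependence on $|\Pi_G|$ is linear: with the same bound on $|\Pi_G|$, a quadratic dependence would not beat $2^n$.

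\medskip\noindent\textbf{Minimal triangulations.}
The proof in~\cite{FTV} extends the dynamic programs of Bouchitt\'e and Todinca~\cite{BT01} and of Fomin and Villanger~\cite{FV10}. Its states are indexed by full blocks of minimal separators and by good triples. Each entry is defined as an optimum over the partial solutions compatible with some minimal triangulation of the whole graph, and four families of functions are shown to satisfy a system of recurrences. The argument imports
\begin{itemize}
\item a lemma extending minimal triangulations of induced subgraphs~\cite{FV10},
\item several theorems on how potential maximal cliques lie in blocks~\cite{BT01},
\item a bound on the number of good triples~\cite{FKTV08}, and
\item the translation of tree decompositions into expressions over terminal graphs~\cite{Bod98}.
\end{itemize}
The condensed account of Montealegre and Todinca~\cite{MT16} follows the same scheme and refers to~\cite{FV10,FTV} for the proofs.

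\medskip\noindent\textbf{Partial lists and containers.}
Lokshtanov, Vatshelle and Villanger~\cite{LVV14} showed that a maximum independent set can be found from any list of potential maximal cliques that includes the maximal cliques of one suitable triangulation. Abrishami et al.~\cite{ACPRS} and Chudnovsky et al.~\cite{CMPPR} designed dynamic programs for which approximations of these cliques are enough. The first is quadratic in the length of the list. The second is stated for solutions of bounded treedepth, with an unspecified polynomial bound. So neither gives the running time above.

\medskip\noindent\textbf{Our results.}
We prove the theorem for all regular properties, which is the generality of~\cite[Theorem~1]{FTV}, without any of the four imported ingredients. Two things make the proof short.

First, we never specify what a table entry is optimal for. The algorithm glues partial solutions along vertex cuts and discards the dominated ones. What it builds has treewidth at most $t$ for reasons unrelated to the triangulations of $G$. These are needed only to show that one fixed optimum is not missed, so we deal with a single triangulation and never have to assemble one from parts. One table and three assignments replace the system of recurrences.

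Second, the structure theory is replaced by one statement about this triangulation, Lemma~\ref{le:split}, which we derive directly from minimality. It supplies both the recursion and the linear dependence on $|\Pi_G|$. We also save a factor $n$ in the running time, but this is only a matter of data structures.

Several ideas are borrowed. Splitting a connected set along a potential maximal clique is the scheme of~\cite{BT01}. Our splits correspond to the good triples of~\cite{FKTV08,FV10}, where they are also listed starting from the clique, and our set $\opp(\Omega,D)$ corresponds to the crib of Tamaki~\cite{Tam19}. Lemma~\ref{le:respect} is a weak form of the extension lemma of~\cite{FV10}, proved by adapting the completion trick of~\cite{LVV14}; see also~\cite{CMPPR}. In the proof of Lemma~\ref{le:split}, Step~1 is a variant of a known property of minimal separators~\cite{KKS97,PS97}, and Step~2 is a classical fact on chordal graphs. Following one fixed decomposition through the computation is the viewpoint of~\cite{LVV14,ACPRS,CMPPR}. Keeping one best partial solution of each type is standard~\cite{BPT92,LPR26}. Our contribution is to show that these elementary steps suffice for the whole theorem.

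\section{Preliminaries}

Graphs are finite and simple. The input graph $G=(V,E)$ has vertex set $\{1,\dots,n\}$ with $n\ge1$, and subsets of $V$ inherit this order. For $A\subseteq V$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. Neighborhoods are taken in $G$ unless a subscript says otherwise. Components are viewed as vertex sets.

\subsection{Treewidth, minimal triangulations and potential maximal cliques}

A \emph{hole} is an induced cycle of length at least four, and a graph without holes is \emph{chordal}. A \emph{triangulation} of a graph is a chordal supergraph on the same vertex set. It is \emph{minimal} if it contains no other triangulation of that graph. A \emph{potential maximal clique} of $G$ is a maximal clique of some minimal triangulation of $G$, and $\Pi_G$ is the set of all of them. We use the standard definition of treewidth by triangulations: $\tw(J)\le t$ if $J$ has a triangulation whose cliques have at most $t+1$ vertices.

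\begin{proposition}[Folklore]\label{pr:glue}
Let $J_1,J_2$ be chordal graphs whose common vertices form a clique in both. Then $J_1\cup J_2$ is chordal, and each of its cliques is a clique of $J_1$ or of $J_2$.
\end{proposition}
\begin{proof}
Both graphs are induced subgraphs of the union, and no edge joins $V(J_1)\sm V(J_2)$ to $V(J_2)\sm V(J_1)$. So no clique meets both of these sets. A cycle that meets both has two nonconsecutive vertices in the common clique, and hence has a chord.
\end{proof}

\subsection{Terminal graphs and regular properties}

Fix $t\ge0$. A \emph{terminal graph} is a triple $(J,W,X)$, taken up to isomorphism, where $J$ is a graph, $W$ is an ordered set of at most $t+1$ vertices called \emph{terminals}, and $X$ is a set of \emph{marked} vertices. It is \emph{basic} if $W=V(J)$; this set may be empty. We use two kinds of operations.
\begin{itemize}
\item \emph{Forgetting} replaces $W$ by one of its subsets.
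\item \emph{Attaching} $(J_2,W_2,X_2)$ to $(J_1,W_1,X_1)$ takes disjoint copies of the two graphs and identifies the vertices of $W_2$ with distinct vertices of $W_1$, marked with marked and unmarked with unmarked. Parallel edges are merged. The result has terminals $W_1$ and keeps all marks.
\end{itemize}
An operation is specified by the numbers of terminals and the positions of those forgotten or identified, so there are finitely many operations. A terminal graph is \emph{recursive} if it can be built from basic ones by these operations.

\begin{proposition}\label{pr:tw}
If $(J,W,X)$ is recursive, then $\tw(J)\le t$.
\end{proposition}
\begin{proof}
By induction, $J$ has a triangulation with cliques of size at most $t+1$ in which $W$ is a clique. For a basic graph take the complete graph. For forgetting keep the triangulation, and for attaching apply Proposition~\ref{pr:glue}.
\end{proof}

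\begin{definition}[Regular property]\label{de:regular}
A property $\cP(J,X)$ of a graph and a vertex subset is \emph{regular} if, for every $t$, there is a map $h$ from recursive terminal graphs to a finite set of \emph{classes} such that
\begin{enumerate}
\item the class of $(J,W,X)$ determines whether $\cP(J,X)$ holds, in which case the class is called \emph{accepting};
\item the class of the result of an operation is determined by the operation and the classes of its arguments.
\end{enumerate}
\end{definition}

The definition in~\cite{FTV}, which follows~\cite{BPT92}, makes the same demands for a larger set of operations; ours are called $f(W',W)$ and $in(W_i,W)$ there. Every property that is regular in that sense therefore satisfies Definition~\ref{de:regular}. For fixed $t$ and $\cP$, the classes of basic graphs, the update rules and the accepting classes form a table of constant size, which we regard as part of the algorithm.

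CMSO is the logic of graphs with quantifiers over vertices, edges, vertex sets and edge sets, and with tests of the form $|S|\equiv q \pmod r$. As in~\cite{FTV}, the next result serves only to pass from formulas to regular properties.

\begin{proposition}[Borie, Parker and Tovey~\cite{BPT92}]\label{pr:bpt}
A property $\cP(J,X)$ defined by a CMSO formula $\varphi$ is regular, and its table can be computed from $\varphi$ and $t$.
\end{proposition}

\section{Optimal induced subgraph for $\cP$ and $t$}

We consider the following problem from~\cite{FTV}.

\boxedtext{\ois\\
\textbf{Input:} A graph $G=(V,E)$.\\
\textbf{Task:} Among the pairs $(F,X)$ with $X\subseteq F\subseteq V$, $\tw(G[F])\le t$ and $\cP(G[F],X)$, find one that maximizes $|X|$, or report that there is none.}

\begin{theorem}\label{th:main}
Let $t\ge 0$ and a regular property $\cP$ be fixed. Given $G$ and $\Pi_G$, one can solve \ois{} in time $\cO(|\Pi_G|\cdot n^{t+3})$.
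\end{theorem}

By Proposition~\ref{pr:bpt}, this solves \eqref{eq:problem} in time $f(t,\varphi)\cdot|\Pi_G|\cdot n^{t+3}$ for a computable function $f$.

\subsection{Splits}

For $\Omega\in\Pi_G$ and a component $D$ of $G-\Omega$, let $\opp(\Omega,D)$ be the set of vertices reachable from $\Omega\sm N(D)$ in the graph $G-N(D)$.

\begin{definition}[Split]
A \emph{split} is a pair $(C,\Omega)$ such that $\Omega\in\Pi_G$, the set $C$ is either $V$ or one of the sets $\opp(\Omega,D)$, and
\[
N(C)\subsetneq\Omega\subseteq N[C].
\]
The \emph{parts} of the split are the components of $G[C\sm\Omega]$.
\end{definition}

There are at most $n|\Pi_G|$ splits, since $G-\Omega$ has fewer than $n$ components. The displayed inclusions show that the parts are components of $G-\Omega$, that they are smaller than $C$, and that together with $\Omega$ they partition $N[C]$.

The next two lemmas are all we need to know about minimal triangulations.

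\begin{lemma}\label{le:respect}
If $\tw(G[F])\le t$, then $G$ has a minimal triangulation in which every clique has at most $t+1$ vertices in $F$.
\end{lemma}
\begin{proof}
Take a triangulation of $G[F]$ with cliques of size at most $t+1$, and add the vertices of $V\sm F$, each adjacent to all other vertices. The added vertices lie on no hole, so this is a triangulation of $G$. Any minimal triangulation contained in it is as required.
\end{proof}

\begin{lemma}\label{le:split}
Let $H$ be a minimal triangulation of $G$, let $K$ be a maximal clique of $H$, and let $C$ be a component of $G-K$. Then $(C,\Omega)$ is a split for some maximal clique $\Omega$ of $H$.
\end{lemma}
\begin{proof}
Put $S=N(C)$. Since $S\subseteq K$, it is a clique of $H$.

\smallskip\noindent\emph{Step 1: if $A\subseteq V$ and $N(A)$ is a clique of $H$, then $N_H(A)=N(A)$.}
The graph $H[N[A]]\cup H[V\sm A]$ contains $G$ and is chordal by Proposition~\ref{pr:glue}. By minimality it equals $H$.

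\smallskip\noindent\emph{Step 2: some $v\in C$ is adjacent in $H$ to all of $S$.}
In this step adjacency refers to $H$. Choose $v\in C$ with the most neighbors in $S$, and suppose that $s\in S$ is not one of them. Let $v=v_0,\dots,v_k,s$ be a shortest path from $v$ to $s$ in $H[C\cup\{s\}]$. As $v_k$ is adjacent to $s$, the choice of $v$ gives a vertex $s'\in S$ adjacent to $v$ but not to $v_k$. Let $i<k$ be the last index with $v_i$ adjacent to $s'$. Then $s',v_i,\dots,v_k,s$ is a hole of $H$, a contradiction.

\smallskip\noindent\emph{Step 3: the split.}
Extend $S\cup\{v\}$ to a maximal clique $\Omega$ of $H$. By Step~1,
\[
S\subsetneq\Omega\subseteq N_H[C]=N[C].
\]
The clique $S$ is not maximal, so there is a vertex $u\in K\sm S$. It lies outside $N[C]$, and hence in a component $D$ of $G-\Omega$. The set $D$ is connected and avoids $S$, so it is disjoint from $N[C]$. Thus $N(D)\subseteq\Omega\sm C=S$. Conversely, $u$ is adjacent in $H$ to all of $S$, so $S\subseteq N_H(D)=N(D)$ by Step~1. Hence $N(D)=S$. Finally, $C$ is a component of $G-S$ containing the nonempty set $\Omega\sm S$, so $C=\opp(\Omega,D)$.
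\end{proof}

\subsection{Notations and partial solutions}

A \emph{partial solution} is any pair $P=(F,X)$ with $X\subseteq F\subseteq V$. Its \emph{value} is $|P|=|X|$. It \emph{lies in} $A$ if $F\subseteq A$. We put $P|_A=(F\cap A,X\cap A)$ and take unions coordinatewise. We say that $P$ and $Q$ \emph{agree on} $A$ if $P|_A=Q|_A$.

For $B\subseteq V$, write $P^B=(G[F],F\cap B,X)$. If this is a recursive terminal graph, we call $P$ a \emph{$B$-piece}, and its \emph{$B$-type} is the pair $\bigl(P|_B,\,h(P^B)\bigr)$. We write
\[
P'\succeq_B P\quad\text{if $P'$ and $P$ are $B$-pieces of the same $B$-type and } |P'|\ge|P|.
\]
This relation is transitive. For a set $L$ of $B$-pieces, $\best_B(L)$ keeps one member of largest value from each $B$-type occurring in $L$.

\begin{lemma}\label{le:replace}
Let $P'\succeq_\Omega P$.
\begin{enumerate}
\item[(a)] If $S\subseteq\Omega$, then $P'\succeq_S P$.
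\item[(b)] Let $D$ be a component of $G-\Omega$ and let $Q'\succeq_{N(D)}Q$. Suppose that $P,P'$ lie in $V\sm D$, that $Q,Q'$ lie in $N[D]$, and that $P$ and $Q$ agree on $N(D)$. Then $P'$ and $Q'$ agree on $N(D)$, and $P'\cup Q'\succeq_\Omega P\cup Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $P$ and $P'$ agree on $\Omega$, the same forgetting operation turns $P^\Omega$ into $P^S$ and $(P')^\Omega$ into $(P')^S$.

(b) Since $N(D)\subseteq\Omega$, all four partial solutions have the same restriction $(W,Y)$ to $N(D)$. The vertices of $Q$ outside $W$ are in $D$, and those of $P$ outside $W$ are not in $N[D]$. These two sets are disjoint and no edge joins them. So $(P\cup Q)^\Omega$ is obtained by attaching $Q^{N(D)}$ to $P^\Omega$ along $W$, and
\[
(P\cup Q)|_\Omega=P|_\Omega,\qquad |P\cup Q|=|P|+|Q|-|Y|.
\]
The same holds for $P'$ and $Q'$, with the same attaching operation and the same $Y$. Hence the two unions are $\Omega$-pieces of the same type, and $|P'\cup Q'|\ge|P\cup Q|$.
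\end{proof}

\subsection{The algorithm}

The algorithm keeps a set $T[C]$ of partial solutions, initially empty, for every set $C$ that is the first coordinate or a part of a split.

\boxedtext{\textbf{Algorithm 1}\\[3pt]
\begin{tabular}{rl}
1 & \textbf{for} each split $(C,\Omega)$, in order of nondecreasing $|C|$, \textbf{do}\\[2pt]
2 & \qquad $L\gets\{(U,Y): Y\subseteq U\subseteq\Omega,\ |U|\le t+1\}$\\[2pt]
3 & \qquad \textbf{for} each part $D$ of $(C,\Omega)$ \textbf{do}\\[2pt]
4 & \qquad\qquad $L\gets\best_\Omega\{P\cup Q: P\in L,\ Q\in T[D],\ P\text{ and }Q\text{ agree on }N(D)\}$\\[2pt]
5 & \qquad $T[C]\gets\best_{N(C)}(T[C]\cup L)$\\[2pt]
6 & \textbf{return} a $P\in T[V]$ of largest value with $h(P^\emptyset)$ accepting, or ``no solution''
\end{tabular}}

For the split being processed, let $D_1,\dots,D_p$ be its parts in the order of line~3, and put $A_i=\Omega\cup D_1\cup\dots\cup D_i$. Thus $A_0=\Omega$ and $A_p=N[C]$.

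\begin{lemma}\label{le:sound}
At all times, the members of $T[C]$ are $N(C)$-pieces lying in $N[C]$. After $i$ parts of a split $(C,\Omega)$ have been processed, the members of $L$ are $\Omega$-pieces lying in $A_i$.
\end{lemma}
\begin{proof}
Line~2 creates basic terminal graphs. Lines~4 and~5 preserve the statement by parts (b) and (a) of Lemma~\ref{le:replace}, applied with $P'=P$ and $Q'=Q$.
\end{proof}

\begin{lemma}\label{le:complete}
Let $P=(F,X)$ be a partial solution with $\tw(G[F])\le t$. When the algorithm stops, $T[V]$ contains some $P'\succeq_\emptyset P$.
\end{lemma}
\begin{proof}
Let $H$ be the triangulation given by Lemma~\ref{le:respect}. Call a set $C$ \emph{relevant} if $C=V$ or if $C$ is a component of $G-K$ for a maximal clique $K$ of $H$. We show by induction on $|C|$ that, for every relevant $C$,
\begin{equation}\label{eq:ind}
\text{the final set } T[C] \text{ contains some } P'\succeq_{N(C)}P|_{N[C]}.
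\end{equation}
The case $C=V$ is the lemma.

There is a split $(C,\Omega)$ in which $\Omega$ is a maximal clique of $H$. For $C=V$ any maximal clique will do, and otherwise we apply Lemma~\ref{le:split}. Its parts $D_i$ are relevant and smaller than $C$. So when this split is processed, the sets $T[D_i]$ are final and satisfy \eqref{eq:ind}.

We claim that after $i$ parts, $L$ contains some $P_i\succeq_\Omega P|_{A_i}$. For $i=0$, line~2 creates $P|_\Omega$ itself, because $|F\cap\Omega|\le t+1$. For $i\ge1$ we have
\[
P|_{A_i}=P|_{A_{i-1}}\cup P|_{N[D_i]},
\]
and the two terms agree on $N(D_i)$. Take $Q_i\in T[D_i]$ with $Q_i\succeq_{N(D_i)}P|_{N[D_i]}$. By Lemmas~\ref{le:sound} and~\ref{le:replace}(b), line~4 forms $P_{i-1}\cup Q_i$, and $P_{i-1}\cup Q_i\succeq_\Omega P|_{A_i}$. Pruning keeps a piece of the same type and at least the same value, which proves the claim.

By Lemma~\ref{le:replace}(a), $P_p\succeq_{N(C)}P|_{N[C]}$. Line~5 adds $P_p$ to $T[C]$, and no pruning of $T[C]$ loses a type or lowers its value. This proves \eqref{eq:ind}.
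\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Any output is feasible, by Lemma~\ref{le:sound}, Proposition~\ref{pr:tw} and the test in line~6. If $P$ is feasible, Lemma~\ref{le:complete} gives a member of $T[V]$ with the same accepting class and value at least $|P|$. So the algorithm is correct.

We count time on a RAM, with vertex sets stored as bit arrays. Each of the at most $n|\Pi_G|$ candidates for a split is computed and tested by graph search in time $\cO(n^2)$, together with its parts and their neighborhoods. Within the same time we insert $C$ and the parts into a trie, which gives the split direct pointers to $T[C]$ and to each $T[D_i]$. The splits are then bucket sorted. This preparation takes time $\cO(|\Pi_G|\cdot n^3)$.

A type consists of at most $t+1$ vertices and a constant number of bits. We store $L$ and each $T[C]$ as an array of length $\cO(n^{t+1})$ indexed by types. A piece is a record holding its type, its value, and pointers to the at most two records from which it was made. In line~4, each $P\in L$ agrees with at most one member of $T[D]$ per class, and these members are found by direct access. New types and values are computed in constant time, as in the proof of Lemma~\ref{le:replace}. Hence initializing an array, or executing one of lines 2, 4 and~5, takes time $\cO(n^{t+1})$. This happens $\cO(n)$ times per split, for a total of $\cO(|\Pi_G|\cdot n^{t+3})$. The output is the union of the basic pieces reachable from its record, and one search along the pointers recovers it.
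\end{proof}

\subsection{Extensions}

The weighted and annotated version~\cite[Theorem~2]{FTV} needs only two changes. We assume that weights are added, subtracted and compared in constant time.

\begin{theorem}\label{th:weighted}
Let $t\ge0$ and a regular property $\cP$ be fixed. Given $G$, $\Pi_G$, weights $w\colon V\to\mathbb{R}$ and a set $R\subseteq V$, one can maximize $w(X)$ over the feasible pairs $(F,X)$ with $R\subseteq F$ in time $\cO(|\Pi_G|\cdot n^{t+3})$.
\end{theorem}
\begin{proof}
Define the value of $(F,X)$ to be $w(X)$. Lemma~\ref{le:replace} holds with $w(Y)$ in place of $|Y|$. In line~2, keep only the pairs with $R\cap\Omega\subseteq U$. The induction of Lemma~\ref{le:sound} then also shows that the first coordinate of a member of $L$ contains $R\cap A_i$, and that of a member of $T[C]$ contains $R\cap N[C]$. The proof of Lemma~\ref{le:complete} is unchanged when $R\subseteq F$.
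\end{proof}

Lemma~\ref{le:sound} and the time analysis do not use the fact that the sets $\Omega$ are potential maximal cliques. So the algorithm can be run with any nonempty family $\Pi$ of nonempty vertex sets in place of $\Pi_G$. It takes time $\cO(|\Pi|\cdot n^{t+3})$, and any output is feasible. By the proof of Lemma~\ref{le:complete}, it does at least as well as every feasible $(F,X)$ for which some minimal triangulation has all its maximal cliques in $\Pi$, each with at most $t+1$ vertices in $F$. For independent sets, this is the form of the algorithm used in~\cite{LVV14}.

\section{Applications}

To apply Theorems~\ref{th:main} and~\ref{th:weighted} one must first list $\Pi_G$, and for this we rely on the same results as~\cite{FTV}. A set $S$ is a \emph{minimal separator} if at least two components of $G-S$ have neighborhood $S$.

\begin{proposition}[\cite{BT02,FV10}]\label{pr:list}
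The set $\Pi_G$ can be listed in time polynomial in $n$ and the number of minimal separators of $G$. It can also be listed in time $1.734601^n\cdot n^{\cO(1)}$.
\end{proposition}

\begin{corollary}
For fixed $t$ and regular $\cP$, the problems of Theorems~\ref{th:main} and~\ref{th:weighted} take time $\cO(1.7347^n)$ on general graphs, and polynomial time on every class with polynomially many minimal separators.
\end{corollary}

The reductions of concrete problems in~\cite[Sections 4 and 5]{FTV} use only the statements of these results, so they apply as they stand.

\section{Conclusion}

The meta-theorem rests on three facts: a solution meets the cliques of some minimal triangulation in few vertices, these cliques decompose the graph by splits, and each potential maximal clique occurs in at most $n$ splits. All three follow in a few lines from the definitions.

Our proof does not help with the counting question raised in~\cite{FTV}, because one solution can be generated along many triangulations. We also do not know whether $|\Pi_G|$ can be replaced in Theorem~\ref{th:main} by the number of minimal separators while the dependence stays linear.

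\end{document}
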